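\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lov}{\mathrm{Lov}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\mono}{\textsc{Mono-Sub-MP}}

\title{The Optimal Approximation Factor for\\ Monotone Submodular Multiway Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Monotone submodular multiway partition (\mono) asks for a partition $V_1,\ldots,V_k$ of an $n$-element set that separates $k$ given terminals and minimizes $\sum_i f(V_i)$, where $f$ is a monotone submodular function given by an evaluation oracle. Bi, Chandrasekaran, and Joshi proved an upper bound of $4/3$ and a lower bound of $10/9$ on its approximability. We give matching upper and lower bounds. There is a constant $\rho^*$ such that, for every fixed $\epsilon>0$, a randomized polynomial-time algorithm achieves factor $\rho^*+\epsilon$ for any number of terminals, while factor $\rho^*-\epsilon$ requires $2^{\Omega(n)}$ queries. The constant is the gap of a relaxation that strengthens the Lov\'asz relaxation. We do not obtain a closed form for it, but we show that it is computable to any precision and that $1.212<\rho^*\le 1.3$.
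\end{abstract}

\section{Introduction}
A \emph{polymatroid} is a monotone submodular function $f:2^V\to\R_{\ge0}$ with $f(\emptyset)=0$. An instance of \mono{} consists of an evaluation oracle for a polymatroid $f$ on $n$ elements and distinct terminals $t_1,\ldots,t_k\in V$. The task is to find a partition attaining
\[
\opt(f):=\min\Big\{\sum_{i=1}^k f(V_i):\ V_1,\ldots,V_k\text{ partition }V,\ t_i\in V_i\text{ for all }i\in[k]\Big\}.
\]
For algorithmic purposes the values of $f$ are rational, and polynomial time means polynomial in $n$ and their encoding length.

\paragraph{Motivations and Connections.}
Rank functions of matrices and matroids and coverage functions of hypergraphs are polymatroids, so \mono{} contains partitioning problems for all these objects \cite{BCJ}. For the coverage function of a graph, the optimal solutions are the minimum multiway cuts. In the other direction, \mono{} is a special case of monotone submodular cost allocation, where each part has its own cost function. That problem admits a $k/2$-approximation, and its natural relaxation has a matching integrality gap \cite{Miz}.

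\paragraph{Approximability.}
Zhao, Nagamochi, and Ibaraki \cite{ZNI} obtained factor $2-2/k$ for \mono. Chekuri and Ene \cite{CE} introduced a convex relaxation based on the Lov\'asz extension. Ene, Vondr\'ak, and Wu \cite{EVW} showed that it gives factor $2-2/k$ for all non-negative submodular functions, and that this factor is optimal for that class in the oracle model. For monotone functions, Bi, Chandrasekaran, and Joshi \cite{BCJ} rounded the same relaxation within factor $4/3$. They also used Vondr\'ak's symmetry gap method \cite{Von} to show that any factor below $10/9$ requires exponentially many queries.

\subsection{Results and Techniques}
We close this gap. Definition~\ref{def:lift} introduces a \emph{lift} of a fractional solution. This is a polymatroid on element--label pairs that obeys certain constraints satisfied by every true partition. Let $\rho^*$ be the worst-case ratio between the optimum and the value of a lift.

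\begin{theorem}\label{thm:alg}
For every constant $\epsilon>0$, there is a randomized polynomial-time algorithm for \mono{} that returns a $(\rho^*+\epsilon)$-approximate solution with probability at least $1-2^{-n}$. The number of terminals is part of the input.
\end{theorem}

A lift has exponential size, so we never compute one for the whole input. We use the ellipsoid method in the round-or-cut manner of Carr, Fleischer, Leung, and Phillips \cite{CFLP}. Given a fractional point, we hash the terminals into constantly many groups. We then merge elements with nearly equal fractional values, as Raghavendra and Steurer \cite{RS} do for constraint satisfaction. A convex program of constant size yields either a good partition or a cutting plane.

The main difficulty is that hashing gives each group its own cost function, which takes us outside \mono. Proposition~\ref{prop:gen} shows that the resulting instances still have gap at most $\rho^*$. Its proof uses a truncation in the spirit of the matroids of Balcan and Harvey \cite{BH}.

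\begin{theorem}\label{thm:hard}
For every constant $\epsilon>0$, any algorithm for \mono{} that returns a $(\rho^*-\epsilon)$-approximate solution with probability at least $1/2$ makes $2^{\Omega(n)}$ queries in the worst case. This holds with a number of terminals that depends only on $\epsilon$.
\end{theorem}

As in \cite{Von,EVW}, the proof replicates elements and hides a cheap partition of the copies. Our construction is of the same kind as the recent one of Elmachtoub, Natura, and Neuwohner \cite{ENN}, which penalizes splitting a block of copies. Those works start from an instance with a symmetry group. Here the defining inequality of a lift takes the place of symmetry, and this is what allows the two bounds to meet.

\begin{theorem}\label{thm:bounds}
The constant $\rho^*$ is computable to any precision, and
\[
1.212<1+\frac{4}{7+14\ln(7/3)}\ \le\ \rho^*\ \le\ \frac{13}{10}.
\]
\end{theorem}

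Thus both bounds of \cite{BCJ} are strictly improved; see Table~\ref{tab}. We do not know a closed form for $\rho^*$, or whether it equals the integrality gap of the Lov\'asz relaxation. The dependence on $\epsilon$ in Theorem~\ref{thm:alg} is far too large for practical use.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\mono & \textbf{Lower Bound} & \textbf{Upper Bound}\\ \hline
Bi, Chandrasekaran, and Joshi \cite{BCJ} & $10/9-\epsilon$ & $4/3$\\ \hline
This paper & $\rho^*-\epsilon$ (Thm \ref{thm:hard}) & $\rho^*+\epsilon$ (Thm \ref{thm:alg})\\ \hline
This paper, numerically & $1.212$ (Thm \ref{thm:bounds}) & $1.3$ (Thm \ref{thm:13})\\ \hline
\end{tabular}
\caption{Approximability in the evaluation oracle model.}\label{tab}
\end{table}

\section{Monotone Submodular Multiway Partition}
We write $f(A\mid B):=f(A\cup B)-f(B)$, and $g\succeq g'$ if $g-g'$ is monotone. For a set function $g$ with $g(\emptyset)=0$ and a vector $z\ge0$, the Lov\'asz extension is $\hat g(z):=\int_0^\infty g(\{v:z_v\ge\theta\})\,d\theta$. We use three standard facts; see \cite{GLS} for the first.
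\begin{itemize}
\item[(F1)] Let $g$ be submodular with $g(\emptyset)=0$. For an ordering of the ground set, the \emph{greedy vector} $y_v:=g(\{v\}\mid\{u:u<v\})$ satisfies $y(S)\le g(S)$ for all $S$, with equality on prefixes. Moreover, $\hat g(z)$ is the maximum of $\langle y,z\rangle$ over greedy vectors, attained by sorting $z$ decreasingly. In particular, $\hat g$ is convex and subadditive.
\item[(F2)] If $(A,B)\mapsto g(A,B)$ is jointly submodular, then $A\mapsto\min_B g(A,B)$ is submodular.
\item[(F3)] If $g\succeq g'$ are submodular, then $g'(A)+g(B)\ge g'(A\cup B)+g(A\cap B)$. Hence $\min\{g,g'\}$ is submodular.
\end{itemize}
The relaxation of \cite{CE} minimizes $\lov(x):=\sum_{i=1}^k\hat f(x_i)$, where $x_i:=x(\cdot,i)$, over
\[
\X:=\Big\{x\in\R_{\ge0}^{V\times[k]}:\ \sum_i x(v,i)=1\ \ \forall v,\quad x(t_i,i)=1\ \ \forall i\Big\}.
\]
It is convenient to allow an extra label $0$ that has no terminal. This does not change the optimum, since part $0$ can be merged into part $1$.

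\begin{definition}[Lift]\label{def:lift}
Let $L:=\{0,1,\ldots,k\}$. An \emph{assignment} is a vector $x\in\R_{\ge0}^{V\times L}$ with $\sum_{i\in L}x(v,i)=1$ for all $v$ and $x(t_i,i)=1$ for all $i\in[k]$. For $Z\subseteq V\times L$, define $x[Z]\in[0,1]^V$ by $x[Z]_v:=\sum_{i:(v,i)\in Z}x(v,i)$. A \emph{lift of $f$ along $x$} is a polymatroid $F$ on $V\times L$ such that
\[
F(S\times L)=f(S)\quad\forall S\subseteq V,\qquad\qquad F(Z)\ge\hat f(x[Z])\quad\forall Z\subseteq V\times L.
\]
Its value is $\val(F):=\sum_{i\in L}F(V\times\{i\})$. We define $\rho^*$ as the least $\rho$ such that $\opt(f)\le\rho\cdot\val(F)$ for all instances, assignments, and lifts.
\end{definition}

If $x$ is integral, then $Z\mapsto\hat f(x[Z])$ is a lift whose value is the cost of $x$. Every lift has value at least $\hat f(x_0+x_1)+\sum_{i\ge2}\hat f(x_i)$, so $\rho^*$ is at most the integrality gap of the Lov\'asz relaxation. Lifts resemble the submodular couplings of B\'erczi et al.\ \cite{BGILMS}, which are also set functions on a product with prescribed marginals.

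We first show that lifts control a more general problem. A \emph{generalized instance} has a ground set $W$, terminals $t_1,\ldots,t_K$, and polymatroids $g_0,\ldots,g_K$ with $g_a\succeq g_0$. A solution is a partition $S_0,\ldots,S_K$ of $W$ with $t_a\in S_a$ for $a\in[K]$, where $S_0$ may be empty. It costs $\sum_a g_a(S_a)$.

\begin{proposition}\label{prop:gen}
In a generalized instance, let $G_0,\ldots,G_K$ be lifts of $g_0,\ldots,g_K$ along one assignment $x$, with $G_a\succeq G_0$ for all $a$. Then some solution costs at most $\rho^*\sum_{a=0}^K G_a(W\times\{a\})$.
\end{proposition}
\begin{proof}
We build an ordinary instance from many copies of $W$. Replacing $G_a(Z)$ by $G_a(Z\cap\operatorname{supp}x)$ preserves the hypotheses. After this replacement, for a large number $w$ the function $G_\emptyset(Z):=w\sum_{(v,b)\in Z}x(v,b)$ satisfies $G_\emptyset\succeq G_a$ for all $a$. It is a lift of $S\mapsto w|S|$.

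For non-empty $I\subseteq[K]$, put $G_I:=G_a$ if $I=\{a\}$, and $G_I:=G_0$ if $|I|\ge2$. Let $M:=w|W|$. Then $0\le G_I\le M$, and $G_I\succeq G_{I'}$ whenever $I\subseteq I'$. Consequently
\begin{equation}\label{eq:joint}
(I,Z)\mapsto G_I(Z)-M\binom{|I|}{2}\quad\text{is jointly submodular.}
\end{equation}
Indeed, second differences in two elements of $Z$ are non-positive by submodularity of $G_I$, and mixed ones by the relation $\succeq$. For two elements of $I$, the first term contributes at most $M$ and the second contributes $-M$.

\emph{The instance.} Fix $\gamma>0$, let $\ell:=\lceil2M/\gamma\rceil$, and take an integer $D\ge\ell^2$. The ground set is $W':=W\times[D]^K$ and the label set is $L':=\{0\}\cup([K]\times[D])$. In copy $r\in[D]^K$, label $(a,r_a)$ plays the role of $a$, and label $0$ plays the role of $0$. Using $x$ in each copy in this way defines $x'$. For $Z\subseteq W'\times L'$, let $Z_r\subseteq W\times\{0,\ldots,K\}$ be its restriction to copy $r$ and those $K+1$ labels.

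For $J\subseteq[K]\times[D]$, let $J(r):=\{a:(a,r_a)\in J\}$. Define
\begin{align*}
\Psi_J(Z)&:=\gamma|J|+D^{1-K}\sum_r\Big(G_{J(r)}(Z_r)-M\binom{|J(r)|}{2}\Big),\\
\Psi_\top(Z)&:=M+D^{1-K}\sum_rG_0(Z_r),\qquad\qquad
\Phi:=\min\Big\{\Psi_\top,\ \min_{|J|\le2\ell}\Psi_J\Big\}.
\end{align*}
Two distinct labels in $[K]\times[D]$ share at most $D^{K-2}$ copies. For $|J|\le2\ell$, the negative terms of $\Psi_J$ therefore total at most $M|J|^2/(2D)\le\gamma|J|/2$ in absolute value. So
\begin{equation}\label{eq:psi}
\Psi_J(Z)\ge\gamma|J|/2+D^{1-K}\sum_rG_{J(r)}(Z_r).
\end{equation}
It follows that $\Phi(\emptyset)=0$. Comparing \eqref{eq:psi} with $\Psi_\top$ also shows that every minimizing set $J$ has size at most $\ell$.

The function $\Phi$ is monotone. To check submodularity on $Z,Z'$, take minimizers for both. If they are sets $J,J'$, use \eqref{eq:joint} and $|J\cup J'|\le2\ell$. If one of them is $\top$, use (F3) and $\Psi_J\succeq\Psi_\top$.

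Put $f'(S):=\Phi(S\times L')$. Each function $\Psi$ in the minimum is a constant plus a non-negative combination of lifts. Hence
\[
\Psi(Z)\ge\int_0^1\Psi(\{x'[Z]\ge\theta\}\times L')\,d\theta\ge\widehat{f'}(x'[Z]).
\]
Finally, for each $(a,j)$ merge the elements $(t_a,r)$ with $r_a=j$ into a single terminal for label $(a,j)$. All of them are assigned wholly to $(a,j)$, so $\Phi$ induces a lift of the resulting ordinary instance.

\emph{Its gap.} Choosing $J=\{(a,j)\}$ for label $(a,j)$, and $\top$ for label $0$, gives
\[
\val(\Phi)\le M+\gamma KD+D\sum_{a=0}^KG_a(W\times\{a\}).
\]
For $S\subseteq W'$, let $S_r\subseteq W$ be its restriction to copy $r$. For every label $(a,j)$ we have
\begin{equation}\label{eq:sound}
f'(S)\ge D^{1-K}\Big(\sum_{r:r_a=j}g_a(S_r)+\sum_{r:r_a\ne j}g_0(S_r)\Big).
\end{equation}
If the minimizer is $\top$, this holds because $g_a\le M$. If it is a set $J$, then at most $|J|D^{K-2}$ copies with $r_a=j$ have $J(r)\not\subseteq\{a\}$. These copies cause a loss of at most $M|J|/D\le\gamma|J|/2$, which the first term of \eqref{eq:psi} covers. We also have $f'(S)\ge D^{1-K}\sum_rg_0(S_r)$.

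Now take a feasible partition of $W'$. In copy $r$, the parts labeled $(a,r_a)$, together with the union of all other parts, form a solution of the generalized instance. Summing \eqref{eq:sound} over the parts and using subadditivity of $g_0$, we see that $\opt(f')$ is at least $D$ times the generalized optimum. Apply $\opt(f')\le\rho^*\val(\Phi)$, divide by $D$, and let $D\to\infty$ and then $\gamma\to0$.
\end{proof}

\subsection{Approximation Algorithm}\label{sec:alg}
This section proves Theorem~\ref{thm:alg}. Fix an integer $m\ge2$ and set
\[
\epsilon:=1/m,\qquad K:=m^22^m,\qquad\sigma:=\epsilon/(3K).
\]
We may assume $f(V)>0$. Since $f(V)\le\opt\le kf(V)$, by trying $O(m\log k)$ values and keeping the best output we may assume that we know $\kappa$ with $\opt\le\kappa\le(1+\epsilon)\opt$. Let $x^*\in\X$ be an optimal integral solution. The algorithm rests on the following lemma.

\begin{lemma}\label{lem:test}
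Let $x\in\X$ satisfy $\lov(x)\le2\kappa$. For each map $h:[k]\to[K]$ there is a convex function $\Gamma_h:\X\to[0,3K\kappa]$, depending on $x$, with the following properties.
\begin{enumerate}
\item Its value and a subgradient at $x$ can be computed in polynomial time.
\item A feasible partition of cost at most $\rho^*(\Gamma_h(x)+25\epsilon\kappa)$ can be computed in polynomial time.
\item For uniformly random $h$, we have $\E[\Gamma_h(x^*)]\le(1+3\epsilon)\kappa$.
\end{enumerate}
\end{lemma}

\begin{center}
\fbox{\parbox{0.93\textwidth}{\textbf{Algorithm 1.} Run the ellipsoid method in the affine hull of $\X$. At the current center $x$:
\begin{enumerate}
\item If $x\notin\X$, cut with a violated constraint. If $x\in\X$ and $\lov(x)>2\kappa$, cut with a subgradient of $\lov$.
\item Otherwise, sample independent uniform maps $h_1,\ldots,h_N$. If $\Gamma_{h_j}(x)\le(1+5\epsilon)\kappa$ for some $j$, return the partition given by Lemma~\ref{lem:test}.
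\item Otherwise, cut with a subgradient of $\bar\Gamma:=\frac1N\sum_j\Gamma_{h_j}$ at $x$.
\end{enumerate}}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Hoeffding's inequality, in each iteration that samples, $\bar\Gamma(x^*)\le(1+4\epsilon)\kappa$ except with probability $e^{-2N\sigma^2}$. Suppose this inequality always holds. By convexity, every point of $\mathcal B:=(1-\sigma/k)x^*+(\sigma/k)\X$ satisfies $\bar\Gamma\le(1+5\epsilon)\kappa$ and $\lov\le2\kappa$. So no cut removes a point of $\mathcal B$.

The body $\mathcal B$ is a copy of the product of simplices $\X$, scaled by $\sigma/k$. The volume bound for the ellipsoid method \cite{GLS} therefore forces termination within polynomially many iterations. If this bound is exceeded, we return an arbitrary feasible partition. A polynomial $N$ makes the total failure probability at most $2^{-n}$. On success, the output costs at most $\rho^*(1+30\epsilon)(1+\epsilon)\opt$. Rescaling $\epsilon$ gives the theorem.
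\end{proof}

It remains to prove Lemma~\ref{lem:test}. We construct $\Gamma_h$ in three steps.

\paragraph{Groups.}
Let $A(i,\theta):=\{v:x(v,i)\ge\theta\}$. By monotonicity, $\sum_{j=1}^m2^{-j-1}\sum_if(A(i,2^{-j}))\le\lov(x)\le2\kappa$. So we can choose $\eta\in\{2^{-1},\ldots,2^{-m}\}$, independently of $h$, such that $\eta\sum_if(A(i,\eta))\le4\epsilon\kappa$.

In the rest of this subsection the label set is $L:=\{0\}\cup h([k])$. Define
\[
\lambda(v,i):=\begin{cases}0&\text{if }\sum_{j\ne i:\,h(j)=h(i)}x(v,j)\ge\eta,\\ h(i)&\text{otherwise.}\end{cases}
\]
For $z\in\X$ and $b\in L$, put $z^\lambda(v,b):=\sum_{i:\lambda(v,i)=b}z(v,i)$. Note that $z^\lambda(t_i,h(i))=1$. For $i\in[k]$ and $a\in L\setminus\{0\}$, let
\[
R_i:=\{v\in A(i,\eta):\lambda(v,i)\ne0\},\qquad Q_a:=\bigcup_{h(i)=a}R_i,\qquad c_a:=\sum_{h(i)=a}f(R_i).
\]
Then $t_i\in R_i$, and the following hold.
\begin{itemize}
\item[(a)] If $v\in R_i$, $j\ne i$, and $h(j)=h(i)$, then $\lambda(v,j)=0$. In particular, the sets $R_i$ of one group are disjoint.
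\item[(b)] If $v\notin Q_a$, then $x^\lambda(v,a)<2\eta$. Indeed, if $\lambda(v,i)=a$ for some $i$, then $x(v,i)<\eta$ and the rest of the group has mass less than $\eta$.
\item[(c)] $\sum_ac_a\le4\epsilon\kappa/\eta$.
\end{itemize}

\paragraph{Cells.}
For each $v$, round the entries of $(1-\sigma)x^\lambda(v,\cdot)$ up to multiples of $\sigma/(K+1)$. Their sum is at most $1$; increase one positive entry to make it $1$. The support is unchanged, so the result equals $\bar x^\lambda$ for a point $\bar x=(1-\sigma)x+\sigma x''$ with $x''\in\X$. By (b) and $\sigma\le\eta$, we have $\bar x^\lambda(v,a)\le3\eta$ for $v\notin Q_a$.

Put two elements in the same \emph{cell} if they have the same vector $\bar x^\lambda(v,\cdot)$ and belong to the same sets $Q_a$. The set $W$ of cells has size bounded in terms of $m$. The terminals of each group lie in one cell, and these cells are distinct. We identify a set of cells with its union. Thus $z^\lambda[Z]\in[0,1]^V$ is defined for all $z\in\X$ and $Z\subseteq W\times L$.

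\paragraph{The convex program.}
Let $p_0:=f$ and $Q_0:=V$. For $a\ne0$, define the polymatroid
\[
p_a(S):=\sum_{h(i)=a}f(S\cap R_i)+f(S\mid Q_a)\qquad(S\subseteq V).
\]
Let $\Gamma_h(z)$ be the minimum of $\sum_{a\in L}H_a(W\times\{a\})$ over polymatroids $(H_a)_{a\in L}$ on $W\times L$ that satisfy, for all $a\in L$,
\begin{align*}
H_a&\succeq H_0,\\
H_a(S\times L)&=p_a(S)&&\text{for every set $S$ of cells contained in }Q_a,\\
H_a(Z)&\ge\hat p_a(z^\lambda[Z])&&\text{for every }Z\subseteq W\times L.
\end{align*}
For fixed $z$ this is a linear program of constant size. Only the lower bounds in the last line depend on $z$, and they are convex in $z$. Hence $\Gamma_h$ is convex. An optimal dual solution, combined with the greedy vectors of (F1), gives a subgradient. The next claim shows that the program is always feasible.

\begin{claim}\label{cl:int}
We have $\Gamma_h\le3K\kappa$ on $\X$. If $P_1,\ldots,P_k$ is the partition given by $x^*$, then $\Gamma_h(x^*)\le\opt+f(B)$, where $B:=\bigcup_i\{v\in P_i:\lambda(v,i)=0\}$.
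\end{claim}
\begin{proof}
Let $z\in\X$ be integral, and let $Z^*\subseteq V$ be the set with indicator vector $z^\lambda[Z]$. For each $a\ne0$, choose a partition $\Pi_a$ of $V$ in which the sets $R_i$ with $h(i)=a$ are contained in distinct blocks. Put
\[
H_0(Z):=f(Z^*),\qquad H_a(Z):=\sum_{Y\in\Pi_a}f(Z^*\cap Y).
\]
Submodularity gives $H_a\succeq H_0$. It also gives
\[
\sum_{Y\in\Pi_a}f(S\cap Y)\ge\sum_{Y\in\Pi_a}\big(f(S\cap Y\cap Q_a)+f(S\cap Y\mid Q_a)\big)\ge p_a(S),
\]
with equality for $S\subseteq Q_a$. So these functions are feasible for $\Gamma_h(z)$.

First take as blocks the sets $R_i$ and the remainder. By (c), this gives $\Gamma_h(z)\le\sum_ac_a+(K+1)f(V)\le3K\kappa$. The bound extends to $\X$ by convexity.

For $z=x^*$, take instead the blocks $R_i\cup(P_i\setminus B)$ and the remainder. They are disjoint by (a). Then $H_a(W\times\{a\})=\sum_{h(i)=a}f(P_i\setminus B)$ and $H_0(W\times\{0\})=f(B)$.
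\end{proof}

\begin{claim}\label{cl:coll}
For uniformly random $h$, we have $\E[f(B)]\le3\epsilon\kappa$.
\end{claim}
\begin{proof}
Let $C_a:=\{v:\sum_{h(j)=a}x(v,j)\ge\eta\}$ and $C:=C_1\cup\cdots\cup C_m$. By (F1), $\eta f(C_a)\le\sum_{h(j)=a}\hat f(x_j)$. Hence $\E[f(C)]\le2m\kappa/(\eta K)\le2\epsilon\kappa$.

Fix $i$, and let $Y_a:=\{v\in P_i:\sum_{j\ne i:\,h(j)=a}x(v,j)\ge\eta\}\subseteq C_a$. The sequence $Y_1,\ldots,Y_K$ is exchangeable and independent of $h(i)$, and $B\cap P_i=Y_{h(i)}$. Therefore
\[
\E[f(B\cap P_i\mid C)]\le\E[f(Y_{h(i)}\mid Y_1\cup\cdots\cup Y_m)]\le\E[f(Y_{m+1}\mid Y_1\cup\cdots\cup Y_m)]\le\frac{f(P_i)}{m+1}.
\]
For the last step, the numbers $\E[f(Y_a\mid Y_1\cup\cdots\cup Y_{a-1})]$ are non-increasing in $a$ and sum to at most $f(P_i)$. The claim follows from $f(B)\le f(C)+\sum_if(B\cap P_i\mid C)$.
\end{proof}

\begin{claim}\label{cl:round}
A feasible partition of cost at most $\rho^*(\Gamma_h(x)+25\epsilon\kappa)$ can be found in polynomial time.
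\end{claim}
\begin{proof}
For sets $S$ of cells, define $g_0(S):=f(S)$ and, for $a\ne0$,
\[
g_a(S):=\begin{cases}p_a(S)&\text{if }S\subseteq Q_a,\\ f(S)+c_a&\text{otherwise.}\end{cases}
\]
We always have $g_a\le f+c_a$. Since $f(S)\le f(S\mid Q_a)+f(Q_a)\le p_a(S)+c_a$, we also have $g_a\le p_a+2c_a$.

Let $(H_a)$ be optimal for $\Gamma_h(\bar x)$. For $a\ne0$, give a pair $(u,b)\in W\times L$ weight $0$ if $u\subseteq Q_a$. If $u\not\subseteq Q_a$, give it weight $3\eta$ when $b=a$ and weight $1$ when $b\ne a$. Let $\pi_a(Z)$ be the largest weight in $Z$, with $\pi_a(\emptyset)=0$; this is a polymatroid. Set
\[
G_0:=H_0,\qquad G_a:=\min\{H_a+2c_a\pi_a,\ H_0+c_a\}.
\]
By (F3), $G_a$ is a polymatroid. Also $G_a\succeq G_0$, since $G_a-G_0$ is a minimum of monotone functions.

We check that $G_a$ is a lift of $g_a$ along $\bar x^\lambda$. For $a=0$ this is immediate. For $a\ne0$, let $\xi:=\bar x^\lambda[Z]$. Outside $Q_a$, all entries of $\xi$ are at most $\pi_a(Z)$. So $g_a$ and $p_a$ agree on the level sets of $\xi$ above $\pi_a(Z)$, and
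\[
\hat g_a(\xi)\le\min\{\hat p_a(\xi)+2c_a\pi_a(Z),\ \hat f(\xi)+c_a\}\le G_a(Z).
\]
Conversely, $G_a(S\times L)\le g_a(S)$: use the first term in the definition of $G_a$ if $S\subseteq Q_a$, and the second otherwise. Thus $G_a$ is a lift of $g_a$. In particular, $g_a$ is a polymatroid and $g_a\succeq g_0$.

We have obtained a generalized instance of constant size, with one terminal cell per group. Solve it by enumeration. By Proposition~\ref{prop:gen}, (c), and convexity of $\Gamma_h$, its optimum $(S_a)$ costs at most
\[
\rho^*\Big(\Gamma_h(\bar x)+6\eta\sum_ac_a\Big)\le\rho^*\big(\Gamma_h(x)+3K\kappa\sigma+24\epsilon\kappa\big)=\rho^*(\Gamma_h(x)+25\epsilon\kappa).
\]
Give $S_{h(i)}\cap R_i$ to terminal $t_i$, and add all remaining elements to the part of $t_1$. This partition is feasible. It costs at most $\sum_ag_a(S_a)$, because $\sum_{h(i)=a}f(S_a\cap R_i)+f(S_a\setminus Q_a)\le g_a(S_a)$ for every $a\ne0$.
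\end{proof}

Claims~\ref{cl:int}--\ref{cl:round} complete the proof of Lemma~\ref{lem:test}.

\subsection{Inapproximability}
We now turn a lift with a large gap into a hard family of instances.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume $\epsilon<1$. Choose an instance $f$ on $V$ and a lift $F$ along an assignment $x$ with $\opt(f)>(\rho^*-\epsilon)\val(F)$.

We may take all the data to be rational. Indeed, for fixed $f$ the pairs $(x,F)$ form a convex set in which every integral assignment, and hence every assignment, occurs. Mixing in a small multiple of a suitable pair makes $x$ rational. For that $x$, the pairs $(f,F)$ form a rational polyhedral cone, in which rational points are dense.

Put $M:=\opt(f)$, and let $\mu$ be the smallest positive entry of $x$. Choose a rational $\gamma>0$ with
\begin{equation}\label{eq:gap}
M>(\rho^*-\epsilon)\big(\val(F)+\gamma|V||L|\big).
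\end{equation}
Replace each non-terminal by $N$ copies of weight $1/N$. Each terminal has one copy, of weight $1$. Let $P$ be the random labeling that independently gives each copy of $v$ the label $i$ with probability $x(v,i)$. For a set $S$ of copies, let $w_S(v)$ be the total weight of the copies of $v$ in $S$, and let $w_S(v,i)$ be the weight of those labeled $i$. Write $\operatorname{pr}(Z)$ for the projection of $Z\subseteq V\times L$ to $V$. Define
\begin{align*}
\phi(S)&:=\min_{A\subseteq V}\Big(f(A)+\gamma|A|+M\sum_{v\notin A}w_S(v)\Big),\\
\phi_P(S)&:=\min_{Z\subseteq V\times L}\Big(F(Z)+\gamma|\operatorname{pr}(Z)|+M\sum_{(v,i)\notin Z}w_S(v,i)\Big).
\end{align*}
The last terms are directed cut functions of $(S,A)$ and $(S,Z)$, respectively. By (F2), both $\phi$ and $\phi_P$ are polymatroids. Note that $\phi$ does not depend on $P$.

\emph{The optima differ.} Using $Z=V\times\{i\}$ for the copies labeled $i$, and merging part $0$ into part $1$, gives $\opt(\phi_P)\le\val(F)+\gamma|V||L|$. For $\phi$, take a feasible partition $S_1,\ldots,S_k$ with minimizers $A_1,\ldots,A_k$. If $t_i\notin A_i$ for some $i$, or if some $v$ lies in no $A_i$, the last terms sum to at least $M$. Otherwise the sets $A_i$ can be shrunk to a feasible partition of $V$, so $\sum_if(A_i)\ge M$. Hence $\opt(\phi)\ge M$.

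\emph{The functions usually agree.} Call $S$ \emph{balanced} if $\sum_{v,i}|w_S(v,i)-x(v,i)w_S(v)|\le\gamma\mu/M$. By Hoeffding's inequality, any fixed $S$ is balanced with probability $1-2^{-\Omega(N)}$. We claim that $\phi_P(S)=\phi(S)$ for balanced $S$.

Taking $Z=A\times L$ gives $\phi_P(S)\le\phi(S)$. For the converse, fix $Z$ and put $\xi:=x[Z]$. If $\xi$ is the indicator vector of a set $A$, then each of the three terms for $Z$ is at least the corresponding term for $A$. Otherwise some entry of $\xi$ lies in $(0,1-\mu]$, so $|\operatorname{pr}(Z)|\ge\sum_v\xi_v+\mu$. By balance, the expression for $Z$ is then at least
\[
\hat f(\xi)+\gamma\sum_v\xi_v+M\sum_v(1-\xi_v)w_S(v).
\]
This is the average of the expression for $A=\{v:\xi_v\ge\theta\}$ over $\theta\in(0,1]$. So it is at least $\phi(S)$.

\emph{The query bound.} Consider an algorithm that makes at most $Q$ queries. Fix its random bits and run it on $\phi$. Its queries and its $k$ output parts do not depend on $P$, so all of them are balanced with probability $1-(Q+k)2^{-\Omega(N)}$. In that event the run on $\phi_P$ is identical, and its output costs at least $M$. By \eqref{eq:gap}, this output is not $(\rho^*-\epsilon)$-approximate. Success probability $1/2$ on every $\phi_P$ thus forces $Q=2^{\Omega(N)}$. Take $N=\lfloor n/|V|\rfloor$ and pad the ground set with elements of value zero.
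\end{proof}

\begin{corollary}\label{cor:comp}
The constant $\rho^*$ is computable to any precision.
\end{corollary}
\begin{proof}
For fixed $m$, Claim~\ref{cl:round} applies Proposition~\ref{prop:gen} only to ground sets of bounded size, with at most $K$ terminals and an assignment on a fixed grid. Let $\rho_m\le\rho^*$ be the best constant in the proposition for these finitely many choices. For each choice, the best constant is the value of a rational linear program in the values of the $g_a$ and $G_a$: maximize the cost of the cheapest solution subject to the hypotheses and $\sum_aG_a(W\times\{a\})\le1$. So $\rho_m$ is computable. Algorithm 1 achieves factor $\rho_m(1+30/m)(1+1/m)$, and by Theorem~\ref{thm:hard} this is at least $\rho^*$.
\end{proof}

\section{Explicit Bounds on the Optimal Factor}
Theorems~\ref{thm:13} and~\ref{thm:1212} below, together with Corollary~\ref{cor:comp}, prove Theorem~\ref{thm:bounds}.

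\subsection{Approximation Algorithm}
We bound $\rho^*$ from above by rounding the Lov\'asz relaxation. The rounding of \cite{BCJ} uses one threshold for all terminals. Ours sometimes uses two; terminal-dependent thresholds are familiar from multiway cut \cite{SV}. As in \cite{CE,BCJ}, the analysis charges marginal values along an ordering of $V$.

Let $x\in\X$ and $k\ge2$. In this subsection we rescale thresholds and write $A(i,\theta):=\{v:13x(v,i)\ge\theta\}$. Define a measure $\nu$ of total mass $10$ on threshold vectors $(\theta_1,\ldots,\theta_k)$, with two kinds of rounds.
\begin{itemize}
\item \emph{Single rounds}, of mass $8$. Take $\theta\in[3,4.5]\cup[5.5,6.5]\cup[7.5,13]$ with density $1$, and set all $\theta_i:=\theta$.
\item \emph{Mixed rounds}, of mass $2$. Take $\tau\in[4.5,5.5]$ with density $2$ and a uniformly random $H\subseteq[k]$. Set $\theta_i:=\tau+2$ for $i\in H$, and $\theta_i:=\tau$ otherwise.
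\end{itemize}
Under $\nu$, each $\theta_i$ is distributed as Lebesgue measure on $[3,13]$. The algorithm samples from $\nu/10$ and assigns each $v$ to some $i$ with $v\in A(i,\theta_i)$. It adds the set $U$ of unassigned elements to part $1$.

\begin{theorem}\label{thm:13}
The expected cost of this partition is at most $\frac{13}{10}\lov(x)$. Hence $\rho^*\le13/10$.
\end{theorem}
\begin{proof}
The cost is at most $\sum_if(A(i,\theta_i))+f(U)$, and $\int_0^{13}\sum_if(A(i,\theta))\,d\theta=13\,\lov(x)$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\int f(U)\,d\nu\le\int_0^3\sum_if(A(i,\theta))\,d\theta.
\end{equation}
Let $\alpha_v\ge\beta_v$ be the two largest entries of $13x(v,\cdot)$. Split $V$ into
\[
B_1:=\{\alpha_v<4.5\},\qquad B_2:=\{4.5\le\alpha_v<7.5\},\qquad B_3:=\{\alpha_v\ge7.5\}.
\]
Order $V$ by listing $B_1$ by increasing $\alpha_v$, then $B_2$ by increasing $\alpha_v+\beta_v$, and then $B_3$ by increasing $\alpha_v$. Let $y\ge0$ be the greedy vector and put $e(S):=f(S)-y(S)$. The function $e$ is non-negative, submodular, and zero on prefixes. In particular, $e(S\cup S')$ and $e(S\cap S')$ are at most $e(S)+e(S')$. Each set $C(t):=B_1\cup\{v\in B_2:\alpha_v+\beta_v<t\}$ is a prefix. We choose a superset $U'\supseteq U$ in every round and bound $e(U')$ and $y(U')$ separately.

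\emph{Bounding $e(U')$.} In a single round, $U=\{\alpha_v<\theta\}$. Put $U':=C(2\theta)$ if $\theta\in[5.5,6.5]$, and $U':=U$ otherwise. In both cases $U'$ is a prefix, so $e(U')=0$.

In a mixed round, let $N_j$ consist of the elements lying in at least $j$ of the sets $A(i,\tau-2.5)$ with $i\in H$. Put
\[
U':=C(2\tau)\ \cup\ \big(N_1\cap C(2\tau+2)\big)\ \cup\ \big(N_2\cap(B_1\cup B_2)\big).
\]
Every $v\in U$ has $\alpha_v<\tau+2\le7.5$, and its entries of size at least $\tau$ have labels in $H$. So $v\notin N_1$ implies $\alpha_v<\tau$, and $v\notin N_2$ implies $\beta_v<\tau$. This shows $U\subseteq U'$. By (F1),
\[
e(U')\le e(N_1)+e(N_2)\le\hat e\Big(\sum_{i\in H}\mathbf 1_{A(i,\tau-2.5)}\Big)\le\sum_{i\in H}e(A(i,\tau-2.5)).
\]
Integrating gives $\int e(U')\,d\nu\le\int_2^3\sum_ie(A(i,\theta))\,d\theta$.

\emph{Bounding $y(U')$.} Let $b_v:=\sum_i\min\{3,13x(v,i)\}$, so that $\int_0^3\sum_iy(A(i,\theta))\,d\theta=\sum_vy_vb_v$. Let $\ell_v$ be the mass of rounds with $v\in U'$. To obtain \eqref{eq:goal}, it remains to show $\ell_v\le b_v$. We drop the subscript $v$.

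\textbf{Case 1.} Suppose $v\in B_1\cup B_3$. Then $\ell\le13-\alpha$ and $\beta\le5.5$. The quantity $13-b$ is the total amount by which the entries exceed $3$, and we show that it is at most $\alpha$. This is clear if at most one entry exceeds $3$. If two do, it equals $\alpha+\beta-6\le\alpha$. If three do, the second and third sum to at most $26/3<9$, so it is again at most $\alpha$. If four do, it is at most $1\le\alpha$.

\textbf{Case 2.} Suppose $v\in B_2$. Then $\ell\le8.5$. If $\beta<3$, then $b=16-\alpha>8.5$. So assume $\beta\ge3$ and put $s:=13-\alpha-\beta$. Then $b\ge6+\min\{s,3\}$, so we may assume $s<2.5$. The single rounds contribute $5.5+\min\{1,s/2\}$ to $\ell$.

Suppose $s\le2$. In almost every mixed round, exactly two entries of $v$ reach $\tau-2.5$. We never have $v\in C(2\tau)$, and we have $v\in C(2\tau+2)$ for mass $s$. Hence
\[
\ell=5.5+\frac s2+\frac34s+\frac14(2-s)=6+s\le b.
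\]
Suppose $s=2+z$ with $0<z<1/2$. The mixed rounds with $\tau\le4.5+z$ or $\tau>5.5-z/2$ have mass $3z$. For all other $\tau$, exactly two entries reach $\tau-2.5$ and $v\notin C(2\tau)$, so $\Pr_H[v\in U']\le3/4$. Hence $\ell\le6.5+1.5+3z/4\le6+s\le b$.
\end{proof}

\subsection{Inapproximability}
Call $f$ \emph{linear} if there are subspaces $E_v$ of a finite-dimensional vector space with $f(S)=\dim E(S)$, where $E(S):=\sum_{v\in S}E_v$. For linear functions, an integrality gap of the Lov\'asz relaxation is a lower bound on $\rho^*$.

\begin{lemma}\label{lem:linear}
If $f$ is linear and $x\in\X$, then $f$ has a lift of value at most $\lov(x)$.
\end{lemma}
\begin{proof}
Extend $x$ by $x_0=0$. For a subspace $N$, let $f_N(S):=\dim(E(S)+N)-\dim N$. Define
\[
F(Z):=\min_N\Big(\dim N+\sum_{i=1}^k\int_0^1f_N\big(\{v:(v,i)\in Z,\ x(v,i)\ge\theta\}\big)\,d\theta\Big).
\]
The expression takes finitely many values, so the minimum exists. Dimension is modular on subspaces, and consequently
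\[
f_N(S)+f_{N'}(S')\ge f_{N+N'}(S\cup S')+f_{N\cap N'}(S\cap S').
\]
Taking the sum and intersection of minimizers shows that $F$ is submodular. It is also monotone, with $F(\emptyset)=0$.

By (F1), the expression for $N$ is at least $\dim N+\hat f_N(x[Z])\ge\hat f(x[Z])$. Taking $N=E(S)$ gives $F(S\times L)\le f(S)$. So $F$ is a lift. Taking $N=0$ gives $F(V\times\{i\})\le\hat f(x_i)$.
\end{proof}

Our instance is a direct sum of spaces of quadratic forms in different numbers of variables. Each summand is the configuration underlying Blom's key distribution scheme \cite{Blom}.

\begin{theorem}\label{thm:1212}
We have $\rho^*\ge1+\dfrac{4}{7+14\ln(7/3)}$.
\end{theorem}
\begin{proof}
Let $k$ be a multiple of $7$ and $q:=3k/7$. Put $w_j:=k!/\max\{j,q\}$ for $0\le j\le k$, and $w_{k+1}:=0$. For each $d\in[k+1]$, take $m_d:=w_{d-1}-w_d$ copies of the space of real quadratic forms in $d$ variables. The ambient space is the direct sum of all these \emph{components}. In each component with $d$ variables, fix linear forms $\ell_1,\ldots,\ell_k$ such that any $\min\{d,k\}$ of them are independent.

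The non-terminals are the edges $ij$ of the complete graph on $[k]$. Let $E_{ij}$ be the direct sum, over all components, of the lines spanned by $\ell_i\ell_j$. Let $Y_i$ be the direct sum of the spaces of quadratic forms divisible by $\ell_i$. Then $E_{ij}\subseteq Y_i\cap Y_j$, and
\[
b:=\dim Y_i=\sum_ddm_d=\sum_{j=0}^kw_j=k!\,\big(1+\ln(7/3)+o(1)\big).
\]
Let $E_{t_i}$ be a generic subspace of $Y_i$ of dimension $b-k!$. There are finitely many edge sets $S$, so by genericity all of them satisfy
\begin{equation}\label{eq:generic}
f(S\cup\{t_i\})=\min\big\{b-k!+\dim E(S),\ \ b+\dim\big((E(S)+Y_i)/Y_i\big)\big\}.
\end{equation}
Assigning each edge half to each endpoint gives $\lov(x)\le k(b-k!/2)$.

Now consider a feasible partition, and let $S_i$ be the set of edges in part $i$. Let $I$ be the set of indices $i$ for which the first term attains the minimum in \eqref{eq:generic} with $S=S_i$, and put $s:=|I|$. For each $d$, choose $I_d\subseteq I$ of size $\min\{s,d-1\}$.

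In a component with $d$ variables, the products $\ell_j\ell_{j'}$ over the edges $jj'$ inside $I_d$ are linearly independent. For $i\notin I$ they remain independent modulo the multiples of $\ell_i$, because $\ell_i$ and the forms indexed by $I_d$ are independent. So every edge inside $I_d$ contributes one dimension in this component, whichever part contains it. The partition therefore costs at least
\[
kb-s\,k!+\sum_dm_d\binom{\min\{s,d-1\}}{2}=kb-\sum_{j=1}^s\big(k!-(j-1)w_j\big).
\]
Here we used $\binom{\min\{s,d-1\}}2=\sum_{j\le s,\,j<d}(j-1)$ and $\sum_{d>j}m_d=w_j$. The terms of the last sum are positive, and their total over $j\in[k]$ is
\[
k!\Big(\frac{q+1}{2}+\sum_{j=q+1}^k\frac1j\Big)=k!\Big(\frac{3k}{14}+O(1)\Big).
\]
By Lemma~\ref{lem:linear}, letting $k\to\infty$ gives
\[
\rho^*\ge\frac{1+\ln(7/3)-3/14}{1+\ln(7/3)-1/2}=1+\frac{4}{7+14\ln(7/3)}.\qedhere
\]
\end{proof}

\end{document}
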